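\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eop}{\hfill $\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Iterated integrals along simple plane curves\\ beyond Young's threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
We determine how irregular a simple plane curve may be before its iterated integrals cease to depend continuously on it. On simple crossings of a strip with zero area and bounded $p$-variation, the iterated integrals of order $s\ge2$ of smooth one-forms are continuous for the uniform topology if and only if $p<2+3/(s-1)$. For arbitrary paths the condition is Young's $p<2$. In particular, second order integrals are canonically defined along such curves for every H\"older exponent larger than $1/5$.

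The proof combines a non-abelian Green formula with a factorization of parallel transport in which the factors appear in decreasing order of size.
\end{quote}

\tableofcontents

\section{Introduction}

Let $\omega_1,\ldots,\omega_s$ be smooth one-forms on the plane $\C=\{x+iy\}$. To a rectifiable path $\gamma:[0,1]\to\C$ one attaches the {\em iterated integral} of order $s$,
\begin{equation}\label{eq:I}
I(\gamma)=\int_{0<t_1<\cdots<t_s<1}\omega_1(d\gamma_{t_1})\cdots\omega_s(d\gamma_{t_s}).
\end{equation}
The irregularity of a continuous path is measured by
\[
V_p(\gamma)=\sup_{t_0<\cdots<t_n}\sum_l|\gamma_{t_{l+1}}-\gamma_{t_l}|^p ,
\]
which is finite if $\gamma$ is $1/p$-H\"older. For $p<2$, Young's theory \cite{Yo,FV} extends $I$ to a functional which is continuous for the uniform topology on each set $\{V_p\le V\}$. This fails for $p\ge2$, as the loops $t\mapsto n^{-1/2}e^{2\pi int}$ show for $\int y\,dx$. Rough path theory \cite{Ly} restores continuity by treating the first iterated integrals as additional data. Such data exist \cite{LV}, but the path does not determine them.

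\medskip

The loops just mentioned overlap themselves. Along a {\em simple} closed curve, Green's formula expresses an integral of order $1$ as an integral over the enclosed region, and this makes sense for very irregular curves, see \cite{HN}. Iterated integrals of simple curves have been studied by S.~C.~P.~Yam \cite{Yam}, B.~Werness \cite{We}, H.~Boedihardjo, H.~Ni and Z.~Qian \cite{BNQ}, and H.~Boedihardjo and X.~Geng \cite{BG}. The last three articles define them by Young's integral, hence for $p<2$.

We consider here the range $p\ge2$. Does simplicity make the integrals of {\em higher} order canonical, and up to which exponent? To our knowledge the answer was not known for any order $s\ge2$.

\medskip

The end points need some protection, since a simple curve may end at the centre of a spiral. We call {\em bridge} an injective continuous path $\gamma:[0,1]\to\C$ such that
\[
\gamma_0=0,\qquad\gamma_1=1,\qquad 0<\operatorname{Re}\gamma_t<1\quad(0<t<1).
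\]
Cutting any Jordan curve at the ends of a diameter produces two bridges, up to a similarity. Let $\B_p(V)$ be the set of bridges such that $V_p(\gamma)\le V$ and whose image has zero Lebesgue measure. We give it the uniform topology.

\medskip
{\bf Main theorem.}
{\it Let $s\ge2$ and $p_s=2+\frac{3}{s-1}$.
\begin{itemize}
\item[(i)] Let $1\le p<p_s$. For all smooth forms $\omega_1,\ldots,\omega_s$ and every $V$, the functional $I$ has a unique continuous extension from the polygonal bridges of $\B_p(V)$ to the whole of $\B_p(V)$. Its value on a given bridge does not depend on $p$ or $V$, and is Young's integral if the bridge has finite $q$-variation for some $q<2$.
\item[(ii)] Let $p\ge p_s$, $\omega_1=\cdots=\omega_{s-1}=y\,dx$ and $\omega_s=y^2dx$. There exist piecewise smooth bridges $\gamma^n$ with $\sup_nV_p(\gamma^n)<\infty$ which converge uniformly to the segment $[0,1]$, on which $I$ vanishes, and such that $I(\gamma^n)\not\to0$.
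\end{itemize}}

The critical exponents are thus $5,\frac72,3,\frac{11}4,\ldots$, and they decrease to Young's exponent. Recall that the {\em signature} of a path is the collection of the iterated integrals of $dx$ and $dy$, those of order $m$ forming its $m$-th {\em level}.

\medskip
{\bf Corollary.}
{\it Let $m\ge5$. The first $m$ levels of the signature extend continuously to all the sets $\B_p(V)$ if and only if
\[
p<2+\frac{3}{\lfloor(m-3)/2\rfloor}.
\]
In particular the whole signature extends continuously to $\B_2(V)$.}

\medskip

These statements concern integrals over the whole bridge. We do not claim that they come from a rough path defined on every subinterval.

\medskip

The proof has three ingredients. The first is a non-abelian Green formula, which writes iterated integrals around a polygon in terms of a curvature carried back to the base point along shortest paths. This is a form of the {\em lassos} used in gauge theory \cite{Dr}. The second is a cutting of each shortest path into pieces of {\em decreasing} size, each of which can be closed into a simple loop. It is a planar variant of the Hammersley--Welsh decomposition of self-avoiding walks \cite{HW}, and we count the pieces as in \cite{AB}. The third is an induction on the order. Owing to the ordering, a piece of size $r$ is only conjugated by larger pieces, which can be controlled by a single norm adapted to the scale $r$. The number $3$ in $p_s$ comes from a factor $r^2$, the area of the set of points close to the piece, and a factor $r$, the oscillation of the curvature on that set.

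\medskip

Section 2 contains the Green formula and the properties of shortest paths. The cutting procedure is described in section 3, and the estimates are proved in section 4. Part (i) of the theorem is deduced in section 5. Part (ii) and the Corollary are proved in section 6. The classical facts that we use are collected in an Appendix.

\medskip
{\bf Notations.} Concatenation of paths is written $\alpha\beta$, the reversed path is $\alpha^{-1}$, and $\alpha[v,w]$ is the part of a simple path $\alpha$ between two of its points. The area of a set $P$ is $|P|$, and the operator norm of a matrix $M$ is $|M|$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $p$, $s$, the forms and the bound $V$.

\section{Iterated integrals: polygonal case}

All the bridges of $\B_p(V)$ lie in a fixed disc. In proving (i) we may therefore assume that the forms are compactly supported. We may also assume $p\ge2$, since $V_2(\gamma)\le V_p(\gamma)^{2/p}$ for $p<2$.

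\subsection{Transport and curvature}

Let $A$ be a smooth, compactly supported, matrix-valued one-form. The {\em transport} $h(\alpha)$ along a rectifiable path $\alpha$ is the final value of the solution of $dh=h\,A(d\alpha)$ started at the identity. One has $h(\alpha\beta)=h(\alpha)h(\beta)$ and $h(\alpha^{-1})=h(\alpha)^{-1}$. The {\em curvature} $b$ is defined by
\[
dA+A\wedge A=b\,dx\wedge dy .
\]

Unless otherwise stated, we use matrices with rows and columns indexed by $0,\ldots,s$ and take
\[
A=\sum_{j=1}^s\omega_jE_{j-1,j},
\]
where the $E_{ij}$ are the matrix units. Then $h(\alpha)$ is upper triangular with unit diagonal, and its $(0,s)$ entry is $I(\alpha)$. The curvature is strictly upper triangular, bounded and Lipschitz.

\medskip

Consider a triangle with apex $v$, whose base is parametrized affinely by $c_t$, $t\ge t_0$. Let $\Delta_t$ be the loop $v\to c_{t_0}\to c_t\to v$, and put $T(z)=h([v,z])$. Then
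\begin{equation}\label{eq:triangle}
\frac{d}{dt}h(\Delta_t)=h(\Delta_t)\int_0^1(TbT^{-1})\big(v+\sigma(c_t-v)\big)\;\sigma\det(c_t-v,\dot c_t)\,d\sigma .
\end{equation}
Indeed, $h(\Delta_t)$ is the transport along the base for the form $TAT^{-1}-dT\,T^{-1}$. This form vanishes in the radial direction and has curvature $TbT^{-1}$, so its other component is the radial integral of that curvature.

In particular, let $\pi$ be a closed polygon based at $z$, with a bounded number of edges, which stays within distance $O(r)$ of $z$, where $r\lesssim1$. Splitting it into triangles with apex $z$ gives
\begin{equation}\label{eq:small}
h(\pi)=1+a\,b(z)+O(r^3),\qquad a\in\R,\quad|a|\lesssim r^2 .
\end{equation}

\subsection{A Green formula along shortest paths}

Let $\gamma$ be a simple polygonal loop based at a vertex $z_0$, and let $P$ be the closed region that it bounds. For $z\in P$ we denote by $u_z$ the shortest path from $z_0$ to $z$ inside $P$, see Proposition \ref{app:short}. The {\em transported curvature} is
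\[
\Xi(z)=h(u_z)\,b(z)\,h(u_z)^{-1}.
\]

\begin{Lemma}[Green formula]\label{lem:green}
Let $\|\cdot\|$ be a submultiplicative seminorm on an algebra containing the values of $A$ and the identity, and put $\mu=\int_P\|\Xi\|$. Then
\begin{equation}\label{eq:green1}
\|h(\gamma)-1\|\le e^{\mu}-1 .
\end{equation}
Moreover there is a real number $a$, with $|a|\le|P|$, such that
\begin{equation}\label{eq:green2}
\|h(\gamma)-1-a\,b(z_0)\|\le\int_P\|\Xi-b(z_0)\|+e^{\mu}-1-\mu .
\end{equation}
\end{Lemma}

{\bf Proof.} Put $H_t=h(\gamma|_{[0,t]})\,h(u_{\gamma_t})^{-1}$, so that $H_0=1$ and $H_1=h(\gamma)$. By Proposition \ref{app:short}, $[0,1]$ splits into finitely many intervals $[t_0,t_1]$ on which $\gamma$ is a segment and $u_{\gamma_t}=u_v[v,\gamma_t]$ for a fixed vertex $v$. On such an interval,
\[
H_t=H_{t_0}\,h(u_v)\,h(\Delta_t)\,h(u_v)^{-1}.
\]
Also $u_z=u_v[v,z]$ for all $z$ in the corresponding triangle. Hence (\ref{eq:triangle}) gives $\dot H_t=H_t\xi_t$, with
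\[
\xi_t=\int_0^1\Xi\big(v+\sigma(\gamma_t-v)\big)\,\sigma\det(\gamma_t-v,\dot\gamma_t)\,d\sigma .
\]
The weight in this integral is the Jacobian of $(\sigma,t)\mapsto v+\sigma(\gamma_t-v)$, and the triangles lie in $P$ and have disjoint interiors. Letting $a$ be the sum of their signed areas, we get
\[
\int_0^1\|\xi_t\|\,dt\le\mu,\qquad\Big\|\int_0^1\xi_t\,dt-a\,b(z_0)\Big\|\le\int_P\|\Xi-b(z_0)\|.
\]
Both bounds follow, since the $n$-th term of the Picard series of $H_1$ has seminorm at most $\mu^n/n!$. \eop

\subsection{Comparison of shortest paths with the boundary}

\begin{Lemma}[order of contacts]\label{lem:order}
Let $u$ be a simple path in a closed Jordan domain, joining two distinct boundary points $z_0$ and $e$. Let $J$ be one of the two boundary arcs from $z_0$ to $e$. Then the points of $u\cap J$ appear in the same order on $u$ and on $J$.
\end{Lemma}

{\bf Proof.} Suppose that $v$ precedes $v'$ on $u$ and follows it on $J$. Then $u[z_0,v]$ and $u[v',e]$ are disjoint paths in a closed disc whose end points alternate on its boundary. This is impossible. \eop

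\begin{Lemma}\label{lem:shadow}
Let $e\ne z_0$ be a point of $\gamma$, and let $v_0,\ldots,v_n=e$ be distinct points of $\gamma$ met in this order by $u=u_e$. There exist non-overlapping sub-arcs $J_0,\ldots,J_{n-1}$ of $\gamma$ such that $v_l$ is an end point of $J_l$ and
\[
\diam J_l\ge\diam u[v_l,v_{l+1}].
\]
Consequently $V_p(u_z)\le V_p(\gamma)$ for all $z\in P$.
\end{Lemma}

{\bf Proof.} The points $z_0$ and $e$ divide $\gamma$ into two arcs. For each $l<n$, choose one of them containing $v_l$. Let $v_{l'}$ be the next point of the list lying on the same arc; it exists because $e$ lies on both. Let $J_l$ be the part of that arc between $v_l$ and $v_{l'}$. By Lemma \ref{lem:order} the $J_l$ do not overlap.

We claim that $u[v_l,v_{l'}]\subset\conv J_l$. Otherwise the convex hull of $J_l\cup u[v_l,v_{l'}]$ has an extreme point $c\notin\conv J_l$, which is a corner of $u$. Near $c$, the closed curve formed by these two arcs consists of two edges bounding a convex wedge. Its winding number is $0$ outside the wedge, hence $\pm1$ inside. Points with non-zero winding number belong to $P$. So $u$ can be shortened inside $P$ by cutting the corner, a contradiction. The claim gives the bound on the diameters.

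By Proposition \ref{app:var}, $V_p(u_e)$ is attained on a subdivision made of end points and corners of $u_e$. These lie on $\gamma$, so that
\[
V_p(u_e)\le\sum_l(\diam J_l)^p\le V_p(\gamma).
\]
Finally, every $u_z$ is an initial part of some $u_e$. \eop

\section{Ordering the scales along a shortest path}

We say that a simple polygonal loop is {\em admissible} if its base point $z_0$ lies on the boundary of its convex hull. Let $\gamma$ be admissible, with $V_p(\gamma)\le V$. Fix $z\in P$, $z\ne z_0$, and write $u=u_z$. We cut $u$ as follows.

\begin{itemize}
\item {\em Step 1 (cutting points).} Start from $w_0=z_0$. If $w_i\neq z$, let $w_{i+1}$ be a point of $u[w_i,z]$ at maximal distance from $w_i$. It is a corner of $u$ or the point $z$, so the procedure stops at some $w_N=z$. For $i<N$ put
\[
\alpha_i=u[w_i,w_{i+1}],\qquad K_i=\conv u[w_i,z],\qquad\delta_i=\diam K_i .
\]
Then
\begin{equation}\label{eq:delta}
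\diam\gamma\ge\delta_0\ge\delta_1\ge\cdots,\qquad\delta_i\le2|w_{i+1}-w_i|,\qquad\sum_i\delta_i^p\le2^pV,
\end{equation}
the last bound coming from Lemma \ref{lem:shadow}.

\item {\em Step 2 (supporting lines).} The set $K_i$ has a supporting line at $w_{i+1}$, since this is a farthest point. It also has one at $w_i$: for $i=0$ by admissibility, and for $i\ge1$ because $K_i\subset K_{i-1}$. Draw outward normal rays from $w_i$ and from $w_{i+1}$. The origin of each ray is the nearest point of $K_i$ to every point of that ray. Hence the two rays are disjoint, and they meet $K_i$ only at their origins.

\item {\em Step 3 (closing the pieces).} Follow the two rays until they meet the boundary of the square with centre $z$ and side $4\delta_i$, and join the two exit points along this boundary. Together with $\alpha_i$, this gives a simple polygonal loop $\beta_i$. We base it at one of the exit points, called $q_i$. Then $\beta_i$ is admissible, and
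\begin{equation}\label{eq:beta}
\delta_i\le\diam\beta_i\le6\delta_i,\qquad V_p(\beta_i)\lesssim1 .
\end{equation}

\item {\em Final step (factorization).} Put $g_i=h\big([z,w_i]\,\alpha_i\,[w_{i+1},z]\big)$. The added segments cancel in pairs, and therefore
\begin{equation}\label{eq:factor}
h(u_z)=h([z_0,z])\;g_0\,g_1\cdots g_{N-1}.
\end{equation}
\end{itemize}

The next lemma says that a given point may see many pieces of size $r$, but that few points do.

\begin{Lemma}[number of pieces]\label{lem:count}
Let $0<r\le\diam\gamma$. There is a measurable function $n_r$ on $\C$ such that, for every $z\in P\setminus\{z_0\}$, at most $n_r(z)$ indices $i$ satisfy $r/2<\delta_i\le r$, and
\[
\sup n_r\lesssim r^{-p},\qquad\int_\C n_r\lesssim r^{2-p}.
\]
\end{Lemma}

{\bf Proof.} By Proposition \ref{app:var} there is a set $Z$ of $O(r^{-p})$ points which divides $\gamma$ into arcs of diameter at most $r/4$. Let $n_r(z)$ be the number of points of $Z$ at distance at most $2r$ from $z$. The two displayed bounds are clear.

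Extend $u_z$ to a shortest path $u_e$ ending on $\gamma$, and apply Lemma \ref{lem:shadow} to $w_0,\ldots,w_{N-1},e$. If $r/2<\delta_i\le r$, then $\diam J_i>r/4$ by (\ref{eq:delta}). So $J_i$ contains a point of $Z$ in its interior. The first such point, starting from $w_i$, is within $r/4$ of $w_i$, hence within $2r$ of $z$. Different indices give different points, since the $J_i$ do not overlap. \eop

\section{Estimates for admissible loops}

In this section $2\le p<p_s$. This means that the exponents
\[
\kappa_j=3-(j-1)(p-2),\qquad1\le j\le s,
\]
are all positive.

\subsection{Norms adapted to a scale}

Write an upper triangular matrix as $M=M_0+\cdots+M_s$, where $M_j$ is its $j$-th superdiagonal. For $0\le k\le s$ and $r>0$ let
\[
\|M\|_{k,r}=\sum_{j=0}^kr^{j(p-2)}|M_j| .
\]
This seminorm is submultiplicative and non-decreasing in $r$, and $\|1\|_{k,r}=1$. Multiplying $r$ by a constant changes it by a bounded factor. If $M$ is strictly upper triangular, then
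\begin{equation}\label{eq:norm1}
\|M\|_{k,r}\lesssim r^{p-2}|M|\qquad(r\lesssim1),
\end{equation}
and, for $k\ge1$ and all upper triangular $L,L'$,
\begin{equation}\label{eq:norm2}
\|LML'\|_{k,r}\le\|L\|_{k-1,r}\,\|M\|_{k,r}\,\|L'\|_{k-1,r}.
\end{equation}
All the scales below are $\lesssim1$, because $\diam\gamma\le V^{1/p}$.

\begin{Proposition}\label{prop:main}
Let $0\le k\le s$ and $V>0$. Let $\gamma$ be an admissible loop based at $z_0$, with diameter $R$ and $V_p(\gamma)\le V$. There is a real number $a$, with $|a|\le R^2$, such that
\[
\|h(\gamma)-1-a\,b(z_0)\|_{k,R}\lesssim R^{p+1}.
\]
\end{Proposition}

The proof is by induction on $k$. For $k=0$ the left-hand side vanishes. In the next three subsections we fix $k\ge1$ and assume the statement at order $k-1$, for every value of $V$.

\subsection{Estimate for one piece}

\begin{Lemma}\label{lem:piece}
With the notations of section 3, $g_i=1+a_i\,b(z)+e_i$, where $a_i$ is real and
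\[
|a_i|\lesssim\delta_i^2,\qquad\|e_i\|_{k-1,\delta_i}\lesssim\delta_i^{p+1}.
\]
Moreover $\|g_i^{\pm1}-1\|_{k-1,\delta_i}\lesssim\delta_i^p$.
\end{Lemma}

{\bf Proof.} Write $\delta=\delta_i$ and $\beta_i=c\,\alpha_i\,c'$, where $c$ goes from $q_i$ to $w_i$ and $c'$ from $w_{i+1}$ to $q_i$. Then
\[
g_i=M\,h(\beta_i)\,M^{-1}\,h(\pi),
\]
with
\[
M=h\big([z,w_i]\,c^{-1}\big),\qquad\pi=[z,w_i]\,c^{-1}c'^{-1}[w_{i+1},z].
\]
By (\ref{eq:beta}) and the induction hypothesis, $h(\beta_i)=1+a'b(q_i)+e'$, with $|a'|\lesssim\delta^2$ and $\|e'\|_{k-1,\delta}\lesssim\delta^{p+1}$. We have $M^{\pm1}=1+O(\delta)$ and $b(q_i)=b(z)+O(\delta)$. Hence $a'Mb(q_i)M^{-1}-a'b(z)$ is a strictly upper triangular matrix of size $O(\delta^3)$. By (\ref{eq:small}), the same holds for $h(\pi)-1-a''b(z)$, for some $|a''|\lesssim\delta^2$. By (\ref{eq:norm1}), these two errors have seminorm $O(\delta^{p+1})$.

Both $Mh(\beta_i)M^{-1}-1$ and $h(\pi)-1$ thus have seminorm $O(\delta^p)$, and their product has seminorm $O(\delta^{2p})=O(\delta^{p+1})$. This proves the first assertion, with $a_i=a'+a''$, and the bound on $g_i-1$. The bound on $g_i^{-1}-1$ follows from $g_i^{-1}=\sum_{n\le s}(1-g_i)^n$. \eop

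\subsection{Estimate for the transported curvature}

\begin{Lemma}\label{lem:Xi}
For $1\le j\le k$ and $z\in P$,
\[
\big|\big(\Xi(z)-b(z_0)\big)_j\big|\lesssim R+\sum_rn_r(z)\,r^{\kappa_j+p-2},
\]
where $r$ ranges over $R,R/2,R/4,\ldots$
\end{Lemma}

{\bf Proof.} We may assume $z\ne z_0$. Put $G_i=h([z_0,z])\,g_0\cdots g_{i-1}$ for $0\le i\le N$, so that $G_N=h(u_z)$ by (\ref{eq:factor}). The ordering of the pieces is used here. For $l<i<N$ we have $\delta_i\le\delta_l$, hence $\|\cdot\|_{k-1,\delta_i}\le\|\cdot\|_{k-1,\delta_l}$. Lemma \ref{lem:piece} and (\ref{eq:delta}) then give
\begin{equation}\label{eq:G}
\|G_i^{\pm1}\|_{k-1,\delta_i}\lesssim\prod_{l<i}\big(1+O(\delta_l^p)\big)\lesssim1 .
\end{equation}

Write $b=b(z)$. Since $1+a_ib$ commutes with $b$, we have $g_ibg_i^{-1}-b=(e_ib-be_i)g_i^{-1}$. Telescoping yields
\[
\Xi(z)=G_0bG_0^{-1}+\sum_{i<N}G_i\,(e_ib-be_i)\,g_i^{-1}G_i^{-1}.
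\]
The first term is $b(z_0)+O(R)$. Apply (\ref{eq:norm2}) to the $i$-th term of the sum, with $b$ as the middle factor. By (\ref{eq:norm1}), (\ref{eq:G}) and Lemma \ref{lem:piece}, its seminorm $\|\cdot\|_{k,\delta_i}$ is $O(\delta_i^{p+1}\delta_i^{p-2})$. Its $j$-th superdiagonal is therefore bounded by a constant times
\[
\delta_i^{\,2p-1-j(p-2)}=\delta_i^{\,\kappa_j+p-2}.
\]
It remains to group the indices according to the dyadic size of $\delta_i$ and to use Lemma \ref{lem:count}. \eop

\subsection{End of the induction}

Integrate Lemma \ref{lem:Xi} over $P$. Since $|P|\le R^2$, $\int n_r\lesssim r^{2-p}$ and $0<\kappa_j\le3$,
\[
\int_P\big|(\Xi-b(z_0))_j\big|\lesssim R^3+\sum_rr^{\kappa_j}\lesssim R^{\kappa_j}.
\]
Now $j(p-2)+\kappa_j=p+1$ for every $j$. Hence
\[
\int_P\|\Xi-b(z_0)\|_{k,R}\lesssim R^{p+1},
\qquad\text{and so}\qquad
\mu=\int_P\|\Xi\|_{k,R}\lesssim R^p .
\]
The right-hand side of (\ref{eq:green2}) is thus $O(R^{p+1}+R^{2p})=O(R^{p+1})$. This proves Proposition \ref{prop:main}. \eop

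We shall use the following consequence.

\begin{Proposition}[loops of small area]\label{prop:area}
Put $\eta=\kappa_s/3\in(0,1]$. Every admissible loop with $V_p(\gamma)\le V$ satisfies
\[
|h(\gamma)-1|\lesssim|P|^{\eta}.
\]
\end{Proposition}

{\bf Proof.} Lemma \ref{lem:Xi} is now available for $k=s$. By Lemma \ref{lem:count},
\[
\int_Pn_r\lesssim r^{2-p}\min(1,|P|/r^2)\le r^{2-p}\,(|P|/r^2)^{\eta}.
\]
Since $\kappa_j\ge\kappa_s=3\eta$ for all $j$, we obtain
\[
\int_P|\Xi|\lesssim|P|+|P|^\eta\sum_rr^{\eta}\lesssim|P|^\eta .
\]
Conclude by (\ref{eq:green1}), applied with the operator norm. \eop

\section{Proof of the continuity}

Choose $L$ such that all the bridges under consideration lie in $\{|y|<L-1\}$, and let $Q=[0,1]\times[-L,L]$. A bridge $\gamma$ divides the interior of $Q$ into two Jordan domains. We denote the lower one by $D(\gamma)$. It contains the point $o=\frac12-i(L-\frac12)$.

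\begin{Lemma}[comparison of two bridges]\label{lem:compare}
Let $\gamma,\gamma'\in\B_p(V)$ be polygonal, and let $E$ be the component of $D(\gamma)\cap D(\gamma')$ which contains $o$. Then
\[
|h(\gamma)-h(\gamma')|\lesssim|D(\gamma)\setminus E|^\eta+|D(\gamma')\setminus E|^\eta .
\]
\end{Lemma}

{\bf Proof.} By Proposition \ref{app:top}, $E$ is a Jordan domain. Its boundary consists of the lower half of $\partial Q$ and of a polygonal bridge $\gamma''$ contained in $\gamma\cup\gamma'$.

Let us bound $V_p(\gamma'')$. Take a subdivision of $\gamma''$. If two consecutive points lie neither both on $\gamma$ nor both on $\gamma'$, then by connectedness there is a point of $\gamma\cap\gamma'$ between them, which we insert. The original sum is at most $2^{p-1}$ times the new one. Each new increment joins two points of $\gamma$ or two points of $\gamma'$. By Lemma \ref{lem:order}, applied in the closures of $D(\gamma)$ and $D(\gamma')$, the increments of each kind correspond to non-overlapping arcs. Hence $V_p(\gamma'')\le2^pV$.

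Subdivide $\gamma''$ if necessary and move its inner vertices slightly. This gives a polygonal bridge $\tilde\gamma$ lying in $E$ apart from its ends, with $V_p(\tilde\gamma)\le2^pV+1$ and $|E\setminus D(\tilde\gamma)|\le\varepsilon$, where $\varepsilon$ is as small as we wish. The loop $\gamma\tilde\gamma^{-1}$ is simple. It is admissible, because it is based at $0$ and lies in $\{x\ge0\}$. Proposition \ref{prop:area} gives
\[
|h(\gamma)h(\tilde\gamma)^{-1}-1|\lesssim\big(|D(\gamma)\setminus E|+\varepsilon\big)^\eta,
\]
and likewise for $\gamma'$. The same proposition, applied to the boundary of $D(\tilde\gamma)$, shows that $|h(\tilde\gamma)|\lesssim1$. Multiply by $h(\tilde\gamma)$, subtract, and let $\varepsilon\to0$. \eop

{\bf Proof of part (i) of the main theorem.} Let $\gamma\in\B_p(V)$ and $\varepsilon>0$. Since $\gamma$ has zero area, there are a compact connected set $K\subset D(\gamma)$ containing $o$, and a compact subset $K'$ of the upper domain, such that $|Q\setminus(K\cup K')|\le\varepsilon$.

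Winding numbers about the points of $K\cup K'$ are unchanged by small uniform perturbations of the curve. So $\gamma$ has a neighbourhood $\mathcal U$ in $\B_p(V)$ such that
\[
K\subset D(\gamma')\subset Q\setminus K'\qquad\text{for all }\gamma'\in\mathcal U .
\]
For two polygonal bridges in $\mathcal U$, the component $E$ of Lemma \ref{lem:compare} contains $K$. Their transports therefore differ by $O(\varepsilon^\eta)$.

Polygonal bridges are dense in $\B_p(V)$. Indeed, by Proposition \ref{app:BG} there are simple polygons inscribed in $\gamma$ with arbitrarily small mesh. These are bridges, and they belong to $\B_p(V)$ by Proposition \ref{app:var}. Thus $h$ is defined on a dense subset and has oscillation zero at every point of $\B_p(V)$. It has a unique continuous extension, and so does its entry $I$.

The value at $\gamma$ is the limit of the values on the inscribed polygons, so it does not depend on $p$ or $V$. If $\gamma$ has finite $q$-variation with $q<2$, this limit is Young's integral \cite{FV}. \eop

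{\bf Remark.} If $A$ takes skew-Hermitian values instead, then $|\Xi|=|b|$, and (\ref{eq:green1}) gives $|h(\gamma)-1|\le e^{|P|\sup|b|}-1$ directly. The argument of this section then shows that unitary transport extends continuously to all bridges of zero area, with no bound on their variation.

\section{Sharpness of the exponent}

\subsection{A double spiral}

{\bf Proof of part (ii) of the main theorem.} Let $c(\tau)$ run counterclockwise around the boundary of $[-1,1]^2$, at constant speed and with period $1$, starting from $c(0)=-1$. For $r<1/4$, $0<\varepsilon<1$ and an integer $N\ge1$, put
\[
\sigma(\tau)=r\big(1+\varepsilon(1-\tau/N)\big)\,c(\tau),\qquad0\le\tau\le N .
\]
The sup norm of $\sigma(\tau)$ is strictly decreasing. So $\sigma$ and $-\sigma$ are injective and disjoint. Let $\gamma$ go along the real axis from $0$ to $\frac12+\sigma(0)$, follow $\frac12+\sigma$, go straight from $\frac12-r$ to $\frac12+r$, follow $\frac12-\sigma$ backwards, and continue along the real axis to $1$. This is a piecewise smooth bridge.

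Take $N=\lceil r^{-p}\rceil$. The central part of $\gamma$ has diameter $O(r)$ and length $O(Nr)$. By Proposition \ref{app:var}, $V_p(\gamma)\lesssim1+Nr^p\lesssim1$. When suitably parametrized, $\gamma$ converges uniformly to the segment as $r\to0$.

We now compute its transport. Here $A=(yX+y^2Y)\,dx$, where
\[
X=\sum_{j=1}^{s-1}E_{j-1,j},\qquad Y=E_{s-1,s},\qquad YX=Y^2=0 .
\]
The form $A$ vanishes along the real axis and along vertical lines. As $\varepsilon\to0$, $h(\gamma)$ thus tends to
\[
H=(h_-h_+)^N(h_+h_-)^{-N},\qquad h_{\mp}=\exp(-2r^2X\pm2r^3Y),
\]
where $h_-$ and $h_+$ are the transports along the lower and upper halves of the square of radius $r$. Write $h_\mp=u\pm v$, with
\[
u=e^{-2r^2X},\qquad v=2r^3\sum_{n\ge0}\frac{(-2r^2X)^n}{(n+1)!}\,Y .
\]
Since $vu=v$ and $v^2=0$, we have $h_\mp h_\pm=u^2\mp(u-1)v$. It follows that
\[
(h_\mp h_\pm)^N=u^{2N}\mp w,\qquad w=(u^{2N}-1)(u+1)^{-1}v,
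\]
and $H=1-2w$. The $(0,s)$ entry of $H$ is the coefficient of $X^{s-1}Y$ in $-2w$, namely
\[
-2r^3\,\frac{(-4Nr^2)^{s-1}}{(s-1)!}\,\big(1+O(1/N)\big).
\]
Its absolute value is comparable to $r^{3-(s-1)(p-2)}$, which does not tend to $0$ when $p\ge p_s$. It remains to let $r\to0$, choosing $\varepsilon$ small enough for each $r$. \eop

\subsection{Application to the signature}

{\bf Proof of the Corollary.} Let $s=\lfloor(m-1)/2\rfloor\ge2$. Then $m=2s+1$ or $2s+2$, and the stated bound is $p_s$.

The integral used in part (ii) is a linear combination of signature coefficients of level $2s+1$, by the shuffle product formula. So there is no continuous extension for large $V$ when $p\ge p_s$.

Conversely, the signature is the solution of $dS=S(e_1dx+e_2dy)$ in the tensor algebra on two generators $e_1,e_2$. Put $S=H\,e^{xe_1}e^{ye_2}$. Then $dH=HA$, with
\[
A=e^{x\ad e_1}\big(e^{y\ad e_2}-1\big)e_1\,dx=y\,[e_2,e_1]\,dx+\text{terms of level}\ge3 .
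\]
Up to level $2s+2$, the coefficients of $H$ are therefore linear combinations of iterated integrals of order at most $s$ of polynomial forms, and of the single integral of order $s+1$,
\[
\frac1{(s+1)!}\Big(\int y\,dx\Big)^{s+1}.
\]
Integrals of order at most $s$ are entries of the matrices $h$ of section 5. All these quantities thus extend continuously when $p<p_s$, and so does $S=He^{e_1}$ up to level $m$. \eop

\section{Appendix. Variation and plane polygons}

\begin{Proposition}\label{app:var}
Let $p\ge1$.
\begin{enumerate}
\item If the $J_l$ are non-overlapping sub-arcs of $\gamma$, then $\sum_l(\diam J_l)^p\le V_p(\gamma)$. Hence $\gamma$ can be divided into at most $1+V_p(\gamma)r^{-p}$ arcs of diameter at most $r$.
\item One has $V_p(\alpha\beta)\le2^{p-1}\big(V_p(\alpha)+V_p(\beta)\big)$ and $V_p(\alpha)\le\operatorname{length}(\alpha)\,(\diam\alpha)^{p-1}$.
\item For a polygonal path, $V_p$ is attained on a subdivision made of vertices. In particular it depends continuously on the vertices, and a polygon inscribed in $\gamma$ has $V_p\le V_p(\gamma)$.
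\end{enumerate}
\end{Proposition}

{\bf Proof.} The inequalities in 1 and 2 follow from the definition. The division in 1 is obtained by cutting off successive arcs of diameter $r$. For 3, the sum is a convex function of each subdivision point along an edge. That point can therefore be slid, without decreasing the sum, until it reaches a vertex or another subdivision point. \eop

\begin{Proposition}[shortest paths]\label{app:short} {\rm(see \cite{GHLST})}
Let $P$ be a closed simple polygon and $z_0$ a vertex. For each $z\in P$ there is a unique shortest path $u_z$ from $z_0$ to $z$ in $P$. It is simple and polygonal, and its corners are vertices of $P$. The boundary of $P$ can be divided into finitely many segments, on each of which $u_e=u_v[v,e]$ for a fixed vertex $v$. The triangles spanned by these segments and their vertices $v$, some of which may be flat, have disjoint interiors and cover $P$.
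\end{Proposition}

\begin{Proposition}\label{app:top} {\rm(see \cite{Ker})}
Every connected component of the intersection of two bounded Jordan domains is a Jordan domain.
\end{Proposition}

\begin{Proposition}\label{app:BG} {\rm(see \cite{We,BG})}
Let $\gamma:[0,1]\to\C$ be continuous and injective. There are subdivisions of $[0,1]$ of arbitrarily small mesh along which the piecewise linear interpolation of $\gamma$ is injective.
\end{Proposition}

\end{document}
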